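# Multifractality in a Josephson junction array at all couplings and temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the many-body eigenfunctions of a quantum Josephson junction array with arbitrary offset charges. We prove that they are multifractal in the charge basis for every nonzero Josephson energy, at every finite temperature and in any spatial dimension. Outside a set of eigenstates of exponentially small Gibbs weight, the participation entropies $S_q$ are extensive, and so is every difference $S_q-S_{q'}$ with $0<q<q'$. Neither thermalization nor many-body localization is assumed. If the charges are restricted to a finite range, as in numerical work, the fractal dimensions $D_q$ remain positive at all couplings and finite temperatures. In that case we prove $D_q>D_{q'}$ when the range is wide or the disorder is strong. For the chain simulated by Pino, Kravtsov, Altshuler and Ioffe at reduced energy $0.1$, we obtain $0<D_q<1$ for $q\ge1$ at all their couplings, including those attributed to an insulator with $D_q=0$.

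## I. Introduction

In the three-dimensional Anderson problem [1], wave functions are multifractal only at the localization transition [2]. The discovery of many-body localization [3] raised the question of whether an interacting system can be multifractal in a whole region of parameters. Such a region was proposed for the Josephson junction chain in Ref. [4]. Pino, Kravtsov, Altshuler and Ioffe [5] tested the proposal on chains of up to 11 islands with five charge states each. They found evidence for an insulator with $D_q=0$, a metal with $D_q=1$, and an intermediate window $4\lesssim E_J/E_C\lesssim10$ with $0<D_2<D_1<1$. The drift with size prevented them from determining the thermodynamic limit.

Later work has questioned this picture. Resonance counting [6] and numerics on spin chains [7] indicate that localized eigenstates also have $D_q>0$; see Ref. [8] for a review. Local observables give rigorous upper bounds on $D_q$, which fall below one at finite temperature [9]. Exponentially small amplitudes have been derived under an assumed volume law for entanglement [10]. Exact results on the dependence on $q$ exist for certain ground states [11] and single-particle problems [12], while many random-matrix models turn out to have $q$-independent dimensions [13]. We know of no unconditional proof of $D_2>0$, or of $D_1>D_2$, for typical excited states of a non-integrable short-range model.

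Here we prove both inequalities for the Josephson array, together with their analogues for all orders $q$.

There are two mechanisms. First, tunneling raises the partition function by a factor exponential in the number of islands. As a result there are too few charge configurations of the right energy for each thermal eigenstate to be concentrated on one of them. Second, a rare and costly charge fluctuation is a virtual admixture to a common configuration. Its coherence with that configuration is of the order of the square root of its probability. We show that coherence this large is incompatible with a single fractal dimension.

Section II defines the model and states the results, and Sec. III derives two inequalities used throughout. Positivity of the dimensions is proved in Sec. IV. In Sec. V we reduce multifractality to the existence of a local witness, which is constructed in Sec. VI. Section VII treats fixed energy and charge and the parameters of Ref. [5]. The Conclusion lists what remains open.

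## II. Model and main results

We place $L$ islands on a connected graph with at most $z$ neighbors per island, for example a ring or a cubic lattice. In units of the charging energy, $E_C=1$,

$$
H=H_C+H_J=\sum_j(\hat m_j-n_j)^2-E_J\sum_{\langle ij\rangle}\cos(\phi_i-\phi_j). \tag{1}
$$

The integer charge $\hat m_j$ is conjugate to $\phi_j$. We take $E_J>0$ and write $J=zE_J/2$. The Hamiltonian may be restricted to $|m_j|\le Q$, with $1\le Q\le\infty$. The physical array has $Q=\infty$, while Ref. [5] used $Q=2$. The offsets satisfy $|n_j|\le W$. For $Q=\infty$ this is no restriction, since relabeling the charges gives $W=1/2$. On a bipartite graph the sign of $E_J$ is a gauge choice. The odd ring with the opposite sign is covered in Sec. VI.

For a wave function in the basis $\mathbf m=(m_1,\dots,m_L)$, define

$$
I_q=\sum_{\mathbf m}|\psi(\mathbf m)|^{2q},\qquad S_q=\frac{\ln I_q}{1-q}. \tag{2}
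$$

The cases $q=1,\infty$ are limits, and $S_q$ is nonincreasing in $q$. For finite $Q$ we put $D_q=S_q/\ln N$, with $N=(2Q+1)^L$. For $Q=\infty$ the ratio $S_q/L$ plays this role.

Fix a temperature $0<T=1/\beta<\infty$. Let $\psi_\alpha$ be any orthonormal eigenbasis, with weights $w_\alpha=e^{-\beta E_\alpha}/Z$, and let $\rho=e^{-\beta H}/Z$. A property holds for *typical* eigenstates if, for all large $L$, the states violating it have total weight at most $e^{-cL}$. Positive constants $c,C$ may depend on $E_J,T,W,Q,z$ and on the orders of the moments. They do not depend on $L$ or on the offsets, and they are uniform for $T$ in compact subsets of $(0,\infty)$.

**First result.** For all $E_J$, $T$, $Q$, all offsets and every $q>0$, typical eigenstates satisfy

$$
cL\le S_\infty\le S_q\le CL. \tag{3}
$$

**Second result.** Fix $E_J$, $T$ and $0<q<q'\le\infty$. Typical eigenstates satisfy

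$$
S_q-S_{q'}\ge cL \tag{4}
$$

in each of the following cases:

(a) $Q=\infty$, with arbitrary offsets.

(b) $Q\ge Q_0$, with arbitrary offsets in $[-W,W]$.

(c) Any finite $Q$ and $W\ge W_0$, with independent offsets uniform in $[-W,W]$, apart from samples of probability at most $e^{-cL}$.

The thresholds $Q_0,W_0$ depend on $q,q'$ and the remaining parameters, but not on $L$. In cases (a) and (b), Eq. (4) also holds if $I_q$ is averaged over $w_\alpha$ and over disorder before the logarithm is taken. For finite $Q$, Eq. (4) implies that $D_{q'}$ stays below one.

## III. Analytical method

### A. Sum over charge histories

Expansion in $H_J$ writes the matrix elements of $e^{-\beta H}$ as sums over histories $\mathbf m(\tau)$. A history consists of jumps of one Cooper pair across a junction, and the jump times are integrated over. Its weight is $E_J/2$ per jump times $\exp[-\int H_C(\mathbf m(\tau))d\tau]$.

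Let $Z_0=\mathrm{Tr}\,e^{-\beta H_C}$. For every integer $\nu\ge1$,

$$
\sum_{\mathbf m}\langle\mathbf m|e^{-\beta H/\nu}|\mathbf m\rangle^\nu\le Z_0\,e^{\beta^2J^2L/\nu}. \tag{5}
$$

Indeed, the left side is a sum over histories $\mathbf m+\boldsymbol\xi(\tau)$ of duration $\beta$ whose displacement $\boldsymbol\xi$ vanishes at all multiples of $\beta/\nu$. Fix $\boldsymbol\xi$ and sum over the allowed starting points. Jensen's inequality gives

$$
\sum_{\mathbf m}e^{-\int_0^\beta H_C(\mathbf m+\boldsymbol\xi)d\tau}\le\int_0^\beta\frac{d\tau}{\beta}\sum_{\mathbf m}e^{-\beta H_C(\mathbf m+\boldsymbol\xi(\tau))}\le Z_0 .
$$

The remaining sum over $\boldsymbol\xi$ is at most the $\nu$-th power of

$$
\int\prod_j\frac{d\phi_j}{2\pi}\exp\Big[\frac{\beta E_J}{\nu}\sum_{\langle ij\rangle}\cos(\phi_i-\phi_j)\Big].
$$

Integrate the phases one at a time. Each integral has the form $\int e^{a\cos\phi}d\phi/2\pi\le e^{a^2/4}$, with $0\le a\le2\beta J/\nu$. This proves Eq. (5). Only the diagonality of $H_C$ was used.

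### B. Balance between coherence and occupation

Let $H'=H+\sum_Xv_X$, where the *cells* $X$ are disjoint groups of islands and $v_X$ is a Hermitian operator on $X$ with $\|v_X\|\le\eta$. We write $\langle\cdot\rangle'$ for its thermal average.

For an island $j$, let $P_l$ project on $m_j\ge l$. Let $V_l=-P_lH_J(1-P_l)$ be the tunneling term that raises $m_j$ from $l-1$ to $l$. It is $E_J/2$ times a sum of at most $z$ partial permutation matrices. Its operator norm is therefore at most $J$ with respect to each norm $\|\psi\|_p=(\sum|\psi|^p)^{1/p}$.

Suppose that a fixed shift of $m_j$ keeps all values $m_j\ge l$ in the allowed range and lowers their charging energy by at least $\Delta\ge16J$. Then

$$
\mathrm{Re}\langle V_l\rangle'\ge\frac\Delta2\langle P_l\rangle'-Te^{-\beta\Delta/4}-2\eta. \tag{6}
$$

To see this we use a linear form of the energy–entropy balance inequality [14]. All real $\omega,\lambda$ satisfy $\omega\ge-\lambda-Te^{-\beta(\lambda+\omega)}$. Put $\omega=E'_b-E'_a$, multiply by $w'_a|A_{ba}|^2$ and sum over the eigenstates of $H'$. The result is

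$$
\langle A^\dagger[H',A]\rangle'\ge-\lambda\langle A^\dagger A\rangle'-Te^{-\beta\lambda}\langle AA^\dagger\rangle'.
$$

Take $A$ to be $P_l$ followed by the shift, so that $A^\dagger A=P_l$ and $AA^\dagger\le1$. On the left, $H_C$ contributes at most $-\Delta\langle P_l\rangle'$ and the $v_X$ at most $2\eta$. The junctions at $j$ form an operator $h$ with $\|h\|\le2J$, and

$$
A^\dagger[h,A]=A^\dagger hA-P_lhP_l+V_l .
$$

The first two terms contribute at most $4J\langle P_l\rangle'$. Choosing $\lambda=\Delta/4$ gives Eq. (6).

## IV. Absence of localization in the Hilbert space

Apply $\sum x_\alpha^\nu\le(\sum x_\alpha)^\nu$ to $x_\alpha=|\psi_\alpha(\mathbf m)|^2e^{-\beta E_\alpha/\nu}$ and sum over $\mathbf m$. Equation (5) gives

$$
\sum_\alpha w_\alpha I_\nu(\psi_\alpha)\le\frac{Z_0}{Z}\,e^{\beta^2J^2L/\nu}. \tag{7}
$$

We next show that $Z/Z_0$ is exponentially large. Keep a maximal set of junctions with no common islands, which has at least $L/2z$ members, and remove the others. The removed terms have zero thermal average in the resulting system, because they change conserved charges. By the Peierls–Bogoliubov inequality, their removal cannot increase $Z$.

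For each remaining pair, keep only the histories with zero or two jumps, and apply Jensen's inequality to the time between the jumps. This yields

$$
\frac Z{Z_0}\ge\prod_{\text{pairs }ij}\Big[1+\frac{\beta^2E_J^2}{4}b_ib_j\Big]\ge e^{gL},\qquad b_j=\sum_m\sqrt{\pi_j(m)\pi_j(m+1)}. \tag{8}
$$

Here $\pi_j$ is the Boltzmann distribution of the isolated island. Since $b_j$ is bounded below for $|n_j|\le W$, we can choose $g>0$ independently of $L$ and of the offsets.

With $\nu=\lceil2\beta^2J^2/g\rceil$, the right side of Eq. (7) is at most $e^{-gL/2}$. We have $\max|\psi|^{2\nu}\le I_\nu$. Markov's inequality therefore gives, outside a set of weight $e^{-gL/4}$,

$$
S_\infty\ge\frac{gL}{4\nu}. \tag{9}
$$

For the unrestricted ring at $T\gg E_J,E_C$, one has $b_j\to1$ and $g\simeq E_J^2/8T^2$, so that $S_\infty\ge(E_J/T)^2L/600$. This includes the high temperatures at which Ref. [4] predicted an insulator.

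For the upper bound, put $|\mathbf m|=\sum_j|m_j|$. A jump changes $|\mathbf m|$ by at most 2. Hence $|\mathbf m(0)|$ is at most the time average of $|\mathbf m(\tau)|$ plus twice the number of jumps. Use Eq. (5) with $\nu=1$, $E_J\to e^2E_J$ and $H_C\to H_C-T|\mathbf m|$. Together with $Z\ge Z_0$, it gives $\mathrm{Tr}\,\rho\,e^{|\mathbf m|}\le e^{CL}$. For $q<1$, Hölder's inequality gives

$$
I_q\le\langle\psi|e^{|\mathbf m|}|\psi\rangle^q\Big(\sum_{\mathbf m}e^{-q|\mathbf m|/(1-q)}\Big)^{1-q}.
$$

Thus all moments and their averages are finite, and $S_q\le CL$ for typical states. Monotonicity in $q$ completes the proof of Eq. (3).

## V. Local witness of multifractality

Let $1<p<\infty$ and $1/p+1/p'=1$. Consider $\mathcal K=\sum_Xk_X$, where the cells are disjoint and contain at most $z+1$ islands each. Every $k_X$ is a finite matrix in the charge basis of its cell, with charges and entries bounded independently of $L$. Let $\Lambda$ bound its absolute row and column sums, so that $\|\mathcal K\|\le\Lambda L$ in every $p$-norm. Put $B=(\mathcal K+\mathcal K^\dagger)/2$.

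We call $\mathcal K$ a *$p$-witness* if there are $L$-independent $t,\gamma>0$ such that

$$
\|e^{x\mathcal K}\|_{p\to p}\le1\quad\text{for all }x\ge0, \tag{10}
$$

$$
\langle B\rangle'\ge3\gamma L\quad\text{for }H'=H+tB. \tag{11}
$$

For $p=2$ these conditions contradict each other. By duality, the adjoint of a $p$-witness is a $p'$-witness. We now show that a witness forces $S_q$ to depend on $q$.

### A. From thermal averages to eigenstates

For $0\le x\le1$, put $K=e^{-x\mathcal K}$ and $\mathcal N(x)=\mathrm{Tr}\,K\rho K^\dagger$. The density matrices

$$
\sigma=K\rho K^\dagger/\mathcal N,\qquad\tilde\sigma=\rho^{1/2}K^\dagger K\rho^{1/2}/\mathcal N
$$

have the same spectrum, and hence the same entropy. Let $F(\sigma)=\mathrm{Tr}\,\sigma(H+T\ln\sigma)$ be the free energy. Since $\tilde\sigma\le e^{4\Lambda xL}\rho$, we have

$$
F(\tilde\sigma)-F(\rho)=T\,\mathrm{Tr}\,\tilde\sigma(\ln\tilde\sigma-\ln\rho)\le4T\Lambda xL .
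$$

Because $\rho$ commutes with $H$, the energies are related by $\mathrm{Tr}\,\tilde\sigma H=\mathrm{Tr}\,\sigma KHK^{-1}$. Each term of $H$ meets at most two cells and has a bounded commutator with the finite matrices $k_X$. Therefore $\|KHK^{-1}-H\|\le CxL$, and so $F(\sigma)-F(\rho)\le CxL$.

The variational principle for the Gibbs state $\rho'$ of $H'$ gives

$$
F(\sigma)+t\,\mathrm{Tr}\,\sigma B\ge F(\rho')+t\langle B\rangle'\ge F(\rho)+3t\gamma L. \tag{12}
$$

Hence $\mathrm{Tr}\,\sigma B\ge2\gamma L$ for $0\le x\le x_0$, with $x_0>0$ independent of $L$. Integrating $d\ln\mathcal N/dx=-2\,\mathrm{Tr}\,\sigma B$, we obtain

$$
\sum_\alpha w_\alpha\|e^{-x\mathcal K}\psi_\alpha\|_2^2=\mathcal N(x)\le e^{-4\gamma xL}. \tag{13}
$$

Define $r=x_0e^{-\pi\Lambda/\gamma}$ and $\delta=\Lambda r/\pi$. Apply Markov's inequality to Eq. (13), with a margin $e^{\delta L/2}$, on a grid of $x$ with spacing $1/L$. Between grid points the norm changes by a factor of at most $e^\Lambda$. Typical eigenstates therefore satisfy

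$$
\|e^{-x\mathcal K}\psi\|_2\le e^{\delta L/2-2\gamma xL}\quad\text{for all }0\le x\le x_0. \tag{14}
$$

### B. Distribution of amplitudes

Let $\psi$ satisfy Eq. (14), and put $s=p/2$ and $Y(\mathbf m)=-\ln|\psi(\mathbf m)|^2$. Define a set of configurations by

$$
G=\{Y\le S_s+\delta L\}\ \text{ if }s>1,\qquad G=\{Y\ge S_s-\delta L\}\ \text{ if }s<1.
$$

For a state with a single fractal dimension, $G$ would carry almost all the probability. We show instead that

$$
\mathcal P(G)\equiv\sum_{\mathbf m\in G}|\psi(\mathbf m)|^2\le e^{-\delta L}. \tag{15}
$$

Let $\Phi$ equal $\psi$ on $G$ and vanish elsewhere. Then $\|\Phi\|_2\le1$, and

$$
\|\Phi\|_{p'}\le\sup_Ge^{(1/2-1/p)Y},\qquad\|\psi\|_p=e^{-(1/2-1/p)S_s}.
$$

Thus $\|\Phi\|_{p'}\|\psi\|_p\le e^{\delta L/2}$.

The function of $\zeta=x+iy$ given by

$$
u(\zeta)=\frac1L\ln\big|\langle\Phi|e^{\zeta\mathcal K}|\psi\rangle\big|-\gamma x-\frac\delta2
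$$

is subharmonic, because the matrix element is entire. For $x\ge0$ we bound it by Hölder's inequality and Eq. (10). For $-x_0\le x\le0$ we use the Cauchy–Schwarz inequality and Eq. (14). In both cases the factor $e^{iy\mathcal K}$ costs at most $e^{\Lambda|y|L}$, so

$$
u(\zeta)\le\Lambda|y|-\gamma|x|\quad\text{for }|\zeta|\le x_0. \tag{16}
$$

We now use a standard argument of Phragmén–Lindelöf type. In the upper half of this disk, the function

$$
f(\zeta)=-\mathrm{Im}\Big[\zeta\ln\frac{\zeta}{ix_0}\Big]=y\ln\frac{x_0}{|\zeta|}+x\Big(\frac\pi2-\arg\zeta\Big)
$$

is harmonic, and $f\le\pi|x|/2$ on the boundary. The maximum principle gives $u\le\Lambda y-(2\gamma/\pi)f$ throughout the half-disk.

The last term of $f$ is nonnegative, so $f\ge\pi\Lambda y/\gamma$ on $|\zeta|=r$. The lower half-disk is treated in the same way. Hence $u\le-\Lambda|y|$ on the whole circle $|\zeta|=r$. Averaging over this circle gives $u(0)\le-2\Lambda r/\pi=-2\delta$. Since $\langle\Phi|\psi\rangle=\mathcal P(G)$, Eq. (15) follows.

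### C. Relation between the dimensions

Let $q$ lie strictly between $1$ and $s$, and put $\theta=(q-1)/(s-1)\in(0,1)$. Split $I_q=\sum|\psi|^2e^{-(q-1)Y}$ into the parts outside and inside $G$. The first part is bounded by the definition of $G$. By Hölder's inequality, the second is at most $\mathcal P(G)^{1-\theta}I_s^\theta$. Therefore

$$
I_q\le e^{-(q-1)S_s}\big[e^{-|q-1|\delta L}+e^{-(1-\theta)\delta L}\big]. \tag{17}
$$

This gives $S_q-S_s\ge cL$ for $1<q<s$, and $S_s-S_q\ge cL$ for $1/2<s<q<1$.

Every interval $(q,q')$ with $q'>1/2$ contains a pair of orders of one of these types, and monotonicity then gives Eq. (4). If $q'\le1/2$, convexity of $\ln I_q$ implies $S_{q'}\le\omega S_q+(1-\omega)S_{3/4}$, where $\omega\in(0,1)$ depends only on $q,q'$. Hence

$$
\omega(S_q-S_{q'})\ge(1-\omega)(S_{q'}-S_{3/4}),
$$

which reduces this case to the previous one. For any given $q<q'$, Eq. (4) thus follows from the existence of a $p$-witness for one suitable $p>2$.

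Subsections B and C remain valid if the sum over $\mathbf m$ is supplemented by averages over $\alpha$ and over disorder. Equation (14) then follows directly from Eq. (13). This proves the statement about averaged moments, once witnesses are available for all offsets.

## VI. Construction of the witness

Fix $p>2$. Following Ref. [15], call $k$ *dissipative* if

$$
\mathrm{Re}\sum_{\mathbf m}|\varphi|^{p-2}\bar\varphi\,(k\varphi)\le0\quad\text{for all }\varphi .
$$

Differentiating $\|e^{xk}\varphi\|_p^p$ shows that this implies Eq. (10). Dissipativity is preserved by positive linear combinations, and by $k\to\Pi k\Pi$ for a diagonal projector $\Pi$.

Suppose that $V=PVP'$, with diagonal projectors $P,P'$, and that $\|V\|_{p\to p}\le\mu$. Then

$$
V-P-\mu^pP'\quad\text{is dissipative}. \tag{18}
$$

Indeed, the contribution of $V$ is at most $\mu\|P\varphi\|_p^{p-1}\|P'\varphi\|_p\le\|P\varphi\|_p^p+\mu^p\|P'\varphi\|_p^p$.

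### A. Unrestricted charges and large cutoff

Constants in this subsection do not depend on $Q$. Choose an integer $l_0\ge4W$ with $l_0^2\ge32J$. For $l\ge l_0$, the shift $m_j\to m_j-l$ lowers the energy of all charges $m_j\ge l$ by at least $\Delta_l=l^2/2$. Equation (6), its mirror image for negative charges, and $\|V_l\|\le J$ show that for $\eta\le E_J/4$,

$$
\mathrm{Prob}'(|m_j|\ge l)\le C/l^2 \tag{19}
$$

on every island.

As cells we take disjoint stars, each consisting of a center $j$ and its neighbors. At least $L/(z^2+1)$ of them can be chosen. For an integer $M>l_0$, define on each star

$$
\tilde k=\sum_{l=l_0+1}^M\Big[a_l\Big(\frac{4V_l}{\Delta_l}-P_l\Big)-a_{l-1}P_{l-1}\Big],\qquad a_l=\prod_{i=l_0+1}^l\Big(\frac{\Delta_i}{4J}\Big)^p. \tag{20}
$$

Put $k_X=\Pi\tilde k\Pi$, where $\Pi$ restricts all charges in the star to $|m|\le R$. Each square bracket is a positive multiple of an operator of the form (18), so Eq. (10) holds. The bound $\Lambda$ depends on $M$ but not on $R$. We take $\eta=t\Lambda\le E_J/4$.

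When Eq. (6) is inserted in Eq. (20), the sum telescopes:

$$
\mathrm{Re}\langle\tilde k\rangle'\ge a_M\langle P_M\rangle'-1-\sum_{l>l_0}\frac{4Ta_l}{\Delta_l}e^{-\beta\Delta_l/4}-C_M\eta. \tag{21}
$$

The series converges because $a_l=\exp[2pl\ln l+O(l)]$.

It remains to bound the probability of a large charge from below. We show that

$$
\langle P_M\rangle'\ge\exp[-4M\ln M-CM] \tag{22}
$$

for large $M$, uniformly in $R$ and in $\eta\le E_J/4$.

The perturbation $tB$ adds a diagonal term of size at most $\eta$ in each star. It also changes the amplitudes of jumps touching the centers, leaving them in $[E_J/4,3E_J/4]$. The periodic histories of $H'$ therefore define a probability measure. In this measure the mean number of jumps across a junction per unit time is minus the thermal average of its tunneling term. It is at most $3E_J/2$.

Fix a neighbor $i$ of the center $j$ and put $\tau_0=1/M$. Consider the histories with $|m_i(0)|,|m_j(0)|\le l_1$ and with no jump touching $i$ or $j$ during $[-\tau_0,\tau_0]$. By Eq. (19) and the bound on the jump rate, they have probability at least $1/2$ for a fixed large $l_1$ and all large $M$.

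Into each such history insert $M'=M+l_1$ jumps from $i$ to $j$ during $(-\tau_0,0)$, and $M'$ reverse jumps during $(0,\tau_0)$. This is allowed if $Q\ge M+2l_1$, and the new history has $m_j(0)\ge M$. The original history is recovered by deleting these jumps, so nothing is counted twice.

The amplitudes of all other jumps are unchanged, because the stars are disjoint. The time integral of the diagonal energy increases by at most $C\tau_0M^2$. Integrating over the new jump times gives

$$
\langle P_M\rangle'\ge\frac12\Big[\frac{(E_J\tau_0/4)^{M'}}{M'!}\Big]^2e^{-C\tau_0M^2},
$$

which is Eq. (22).

Consequently $a_M\langle P_M\rangle'\ge\exp[(2p-4)M\ln M-CM]$, which diverges for every $p>2$. Choose $M$ so that the first three terms on the right of Eq. (21) sum to at least 3. Next choose $t$ so that also $C_M\eta\le1$. Finally, use Eq. (19) to choose $R$ so large that

$$
|\langle k_X-\tilde k\rangle'|\le2\|\tilde k\|\sqrt{\langle1-\Pi\rangle'}\le1 .
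$$

Then $\mathrm{Re}\langle k_X\rangle'\ge1$ in every star, and Eq. (11) holds. This proves cases (a) and (b), with $Q_0=M+2l_1$.

An odd ring with the opposite sign of $E_J$ is gauge equivalent to Eq. (1) with one junction reversed. Section IV is unaffected, as its upper bounds hold for the absolute weights of histories. We may keep the unreversed Hamiltonian in $H'$, which changes Eq. (12) only by $O(1)$. The results therefore hold for this ring too.

### B. Strong disorder at any cutoff

Now $Q$ is fixed, $W$ is large, and constants do not depend on $W$. As cells we take disjoint junctions with $n_j\le-W/2$ and $n_i\ge W/2$. Each junction in a fixed disjoint set has this property independently with probability $1/16$. Outside samples of probability $e^{-cL}$, there are thus at least $cL$ cells.

Let $|0\rangle$ and $|1\rangle$ be the states $(m_j,m_i)=(-Q,Q)$ and $(-Q+1,Q-1)$, with projectors $\Pi_0$ and $\Pi_1$. Define

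$$
k_X=W^{-2/p}U-\Pi_1-W^{-2},\qquad U=|1\rangle\langle0|. \tag{23}
$$

This is dissipative by Eq. (18). We take $t=1/(3W)$, so that $\eta=1/W$.

Apply Eq. (6) with $l=-Q+1$, a unit shift and $\Delta=W/2$. Since $|\langle V_l\rangle'|\le J\sqrt{\langle P_l\rangle'}$, it gives $\langle P_l\rangle'\le C/W^2$. The mirror argument applies to island $i$. Hence

$$
\langle\Pi_1\rangle'\le\langle1-\Pi_0\rangle'\le C/W^2 .
$$

It follows that $\langle O\rangle'$ differs from $\langle\Pi_0O\Pi_0\rangle'$ by at most $C\|O\|/W$ for any bounded $O$.

We now use the stationarity condition $\langle[H',U]\rangle'=0$. Its three parts satisfy

$$
[H_C,U]=\Omega U,\qquad\Pi_0[H_J,U]\Pi_0=-\tfrac12E_J\Pi_0,\qquad\|[tB,U]\|\le2/W,
$$

with $0<\Omega\le4W$. Therefore $\Omega\langle U\rangle'=E_J/2+O(1/W)$, and

$$
\mathrm{Re}\langle k_X\rangle'\ge cW^{-1-2/p}-CW^{-2}. \tag{24}
$$

For $p>2$ this is positive at large $W$, which proves case (c).

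## VII. Fractal dimensions at fixed energy and charge

Numerical work selects eigenstates by energy. Consider a ring with finite $Q$ and independent uniform offsets. Let $E_\infty=\mathrm{Tr}\,H/N$, and suppose that $E_{gs}+\epsilon L\le E\le E_\infty-\epsilon L$ for a fixed $\epsilon>0$. Let $\mathcal W$ be the set of eigenstates with zero total charge and $|E_\alpha-E|\le L^{9/10}$. We show that, with probability tending to one over the offsets, the results above hold for all but an exponentially small fraction of $\mathcal W$.

Detach $3\lceil L^{4/5}\rceil$ consecutive islands from all their neighbors, and cut the rest of the ring into blocks of length about $\sqrt L$. The resulting Hamiltonian $\tilde H$ obeys $\|\tilde H-H\|\le CL^{4/5}$. Its thermal energy satisfies

$$
E_\infty-C\beta L\le\langle\tilde H\rangle_\beta\le E_{gs}+T\ln N+CL^{4/5}.
$$

The upper bound is the variational principle. The lower bound follows from convexity, $-\beta\langle\tilde H\rangle_\beta\le\ln\tilde Z(2\beta)-\ln\tilde Z(\beta)$, and from $0\le\ln(\tilde Z/N)+\beta E_\infty\le C\beta^2L$. The last estimate uses Jensen's inequality and Eq. (5) with $\nu=1$.

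The energy and the total charge have thermal variances $O(L^{3/2})$, because the blocks are independent. We can therefore choose $\beta$ from a grid of spacing $1/L$, in a fixed compact subset of $(0,\infty)$, such that $\langle\tilde H\rangle_\beta=E+O(\sqrt L)$. The mean charges of the blocks are independent, symmetric functions of the offsets. By Hoeffding's inequality their sum is at most $L^{4/5}$ in modulus at every grid point, with probability tending to one.

By Chebyshev's inequality, with thermal probability at least $1/2$ the blocks have total energy $E+O(L^{4/5})$ and total charge at most $2L^{4/5}$ in modulus. The detached islands cancel this charge with probability at least $e^{-CL^{4/5}}$. Restoring the junctions moves each eigenvalue within its charge sector by at most $CL^{4/5}$.

Thus $\mathcal W$ has Gibbs weight $e^{-o(L)}$. Its individual weights are equal up to factors $e^{o(L)}$. A set of weight $e^{-cL}$ is therefore an exponentially small fraction of $\mathcal W$, as claimed.

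We now take the parameters of Ref. [5], namely $Q=2$, $W=10$ and $E=E_{gs}+0.1(E_{\max}-E_{gs})$. Equation (3) gives the lower bound on $D_q$. For the upper bound we use the maximum-entropy argument of Ref. [9].

Omit the constant $\sum n_j^2$. The minimum, mean and maximum of $H_C/L$ then tend to $-16.25$, $2$ and $24$. Each junction term is $-E_J/2$ times the adjacency matrix of a union of paths with at most five vertices, so $\|H_J\|\le\sqrt3E_JL/2$. Also $E_{gs}\le\min H_C$ and $E_{\max}\le\max H_C+\|H_J\|$. Every state in $\mathcal W$ therefore has

$$
\langle H_C\rangle/L\le-12.225+0.953E_J+o(1).
$$

For $E_J\le14$ this is below $E_\infty/L=2$. The Gibbs inequality gives

$$
S_1\le\lambda\langle H_C\rangle+\ln\mathrm{Tr}\,e^{-\lambda H_C}\le\ln N-\lambda(E_\infty-\langle H_C\rangle)+C\lambda^2L .
$$

Taking $\lambda>0$ small, we conclude that all but an exponentially small fraction of $\mathcal W$ satisfies

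$$
c\le D_q\le1-c\qquad(1\le q\le\infty,\quad0<E_J\le14), \tag{25}
$$

where $c$ depends on $E_J$. In particular, the decrease of $D_q$ with size observed in Ref. [5] for $E_J\le2$ cannot continue to zero.

## VIII. Conclusion

Typical eigenstates of the Josephson junction array are multifractal at every nonzero coupling and every finite temperature, with or without disorder. Their participation entropies are extensive and strictly ordered at the extensive scale, Eqs. (3) and (4). The multifractality reported in Ref. [5] is thus established for arbitrarily large arrays, and it extends over the entire finite-temperature phase diagram. For the same reason, $D_1>D_2>0$ cannot by itself distinguish a non-ergodic metal from an insulator or an ordinary metal in this array.

Several questions remain open. We have not proved that $S_q/L$ converges, although our inequalities constrain all its limit points. The constants in Eq. (4) are very small and are not estimates of the true differences. For the restricted model with $Q=2$ and $W=10$ we have proved Eq. (25), but not the strict inequality $D_1>D_2$. Infinite temperature is not covered. Finally, our arguments do not address the size-independent Thouless conductance or the fractal local spectrum found in Ref. [5], which remain possible signatures of a distinct bad-metal phase.
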